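\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{An elementary proof of the asymptotic spectral gap and of the
fractal Weyl law for open partially expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnoldi, Faure and Weich used microlocal analysis to prove an asymptotic
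spectral gap and a fractal Weyl upper bound for the Ruelle resonances of
open partially expanding maps, under a hypothesis called ``minimal
captivity''. We derive both theorems from a one-step Lasota--Yorke
inequality. For the gap we add one integration by parts, and for the Weyl
bound we add Bessel's inequality. No pseudodifferential calculus is used.
The proof also shows that the Weyl bound holds without minimal captivity
and without loss in the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

By an ``open partially expanding map'' we mean a circle extension of an
expanding map of a union of intervals, from which most points escape. The
points that never escape form the ``trapped set'' $K$. On the Fourier mode
$\nu$ of the circle, pull-back by the map reduces to an operator
$\hat F_\hbar$ with $\hbar=1/(2\pi\nu)$. Its eigenvalues in Sobolev spaces
of negative order are the ``Ruelle resonances''. Arnoldi, Faure and Weich
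\cite{AFW} proved two theorems about the limit $\hbar\to0$. The first bounds
the spectral radius by an explicit number $e^{\gamma_+}+o(1)$, with a uniform
resolvent estimate. The second bounds the number of resonances outside a
fixed disc by $O(\hbar^{-\dim_HK-\eta})$, for every $\eta>0$. The purpose of
this paper is to give short proofs of both.

Section \ref{sec:model} recalls the model and Section \ref{sec:results}
states the results. In Section \ref{sec:discrete} we obtain from the chain
rule that $\hat F_\hbar$ is small apart from its component at frequencies
$O(1/\hbar)$. This gives the discrete spectrum, and it is the starting point
for the two main theorems.

Sections \ref{sec:dynamics} and \ref{sec:gap} treat the gap. The $n$-th power
of the transposed operator is a sum of oscillating terms, one for each word
of length $n$. We sort the words into $O(n)$ classes. Inside a class, minimal
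captivity separates the frequencies of the terms by an amount comparable to
their spread. One integration by parts then makes the terms orthogonal up to
a harmonic sum. The total loss is polynomial in $n$, so it does not affect
the exponential rate.

Section \ref{sec:weyl} treats the Weyl law. Resonant states are supported on
$K$, and each vector of a Schur basis of them has a fixed part of its mass
at frequencies $O(1/\hbar)$. By Bessel's inequality, the number of such
orthonormal vectors is at most a constant times $\hbar^{-1}$ times the
measure of the $\hbar$-neighborhood of $K$.

The proofs in \cite{AFW} follow the semiclassical method of Faure
\cite{Faure} and Arnoldi \cite{Arnoldi}, and the counting strategy of
Sj\"ostrand \cite{Sjostrand}. They rest on Egorov's theorem and the $L^2$
continuity theorem. For the Weyl law they also need the dimension of the
trapped set in phase space, an escape function regularized at scale
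$\hbar^\mu$, a calculus for new symbol classes, and Weyl's singular value
inequalities. None of these is needed here, and we use no result of
\cite{AFW}. Besides basic functional analysis, we quote only the
interpolation inequality between Sobolev spaces and, in Appendix
\ref{app:volume}, a textbook lower bound for Hausdorff dimension.

Several of the ideas have earlier sources. Discreteness of the spectrum for
smooth expanding maps is due to Ruelle \cite{Ruelle}. The use of a
Lasota--Yorke inequality \cite{LY} in a frequency dependent norm, together
with an $L^2$ cancellation estimate, goes back to Dolgopyat
\cite{Dolgopyat}. Almost orthogonality of transversal branches is the
mechanism in Tsujii's work \cite{Tsujii}. Butterley and Eslami \cite{BE}
combine it with an oscillatory integral estimate to prove exponential mixing,
and their scheme is the closest to Section \ref{sec:gap}. Branches are sorted
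by expansion rate, for another purpose, in \cite{NTW}. What we add is the
summation that reaches the exact rate $\gamma_+$. For Schottky groups, where
the data are analytic, Guillop\'e, Lin and Zworski \cite{GLZ} obtained the
exponent $\dim_HK$ by working with holomorphic functions on the
$\hbar$-neighborhood of $K$. We take the choice of this scale from them, and
replace holomorphic estimates by a trace argument of the kind used by Landau
\cite{Landau} in sampling theory. Finally, Faure and Weich \cite{FW} improved
the bound $e^{\gamma_+}$ in a range of parameters, with a resolvent estimate
that grows as $\hbar\to0$. We do not reprove that result.

\section{The transfer operator}\label{sec:model}

\subsection{Iterated function scheme and trapped set}

\begin{defn}
An \textbf{iterated function scheme} consists of disjoint compact intervals
$I_1,\dots,I_N$, a matrix $A\in\{0,1\}^{N\times N}$ and, whenever
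$A_{i,j}=1$ (written $i\rightsquigarrow j$), a smooth map
$\phi_{i,j}:I_i\to\mathrm{Int}(I_j)$. The images $\phi_{i,j}(I_i)$ are
pairwise disjoint, and
\[
0<\theta_0\le|\phi_{i,j}'|\le\theta<1 .
\]
\end{defn}

Put $I:=\bigcup_iI_i$. Let $\W_n$ be the set of words $w=(w_0,\dots,w_n)$ with
$w_0\rightsquigarrow\dots\rightsquigarrow w_n$. We call $n$ the length of
$w$, and set
\[
\phi_w:=\phi_{w_{n-1},w_n}\circ\dots\circ\phi_{w_0,w_1},\qquad
I_w:=\phi_w(I_{w_0}),\qquad \ell_w:=\max|\phi_w'| .
\]
If one word is a final segment of another, the corresponding intervals are
nested. Otherwise they are disjoint. In particular
$K_n:=\bigcup_{w\in\W_n}I_w$ is a disjoint union, and
$K_{n+1}\subset\mathrm{Int}(K_n)$. The \textbf{trapped set} is
$K:=\bigcap_nK_n$. We assume that $K\ne\emptyset$, since otherwise the
operator below is nilpotent.

By the chain rule, the derivative of $\log|\phi_w'|$ is bounded by a constant
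times $\sum_k\theta^k$. This gives the usual bounded distortion estimate:
there is $C_0\ge1$ such that for all $w\in\W_n$ and all $n$,
\begin{equation}\label{eq:distortion}
C_0^{-1}\ell_w\le|\phi_w'|\le\ell_w,\qquad\theta_0^n\le\ell_w\le\theta^n .
\end{equation}

The inverses of the $\phi_{i,j}$ form a single map $\phi^{-1}:K_1\to I$. Let
$J:=\log|(\phi^{-1})'|$. For a function $g$ on $K_1$ and $w\in\W_n$ we denote
the Birkhoff sum by
\[
g_w(x):=\sum_{k=1}^ng\bigl(\phi_{(w_0,\dots,w_k)}(x)\bigr),\qquad x\in I_{w_0}.
\]
For instance $|\phi_w'|=e^{-J_w}$.

\subsection{The transfer operator and its transpose}

Fix a \textbf{roof function} $\tau\in C^\infty(I;\R)$, a \textbf{potential}
$V\in C^\infty(I;\mathbb C)$, and a cut-off $\chi\in C^\infty(\R)$ which is
supported in $I$ and equal to $1$ on $K_1$. The \textbf{effective damping
function} and its maximal averages are
\[
D:=\mathrm{Re}\,V-\tfrac12J,\qquad
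\gamma_n:=\frac1n\max_{w\in\W_n}\max_{I_{w_0}}D_w,\qquad
\gamma_+:=\limsup_{n\to\infty}\gamma_n .
\]

\begin{defn}
For $\hbar>0$ the \textbf{transfer operator} is given on smooth functions by
\[
\hat F_\hbar v:=e^{V+\ii\tau/\hbar}\,(\chi v)\circ\phi^{-1}\quad\text{on }K_1,
\qquad \hat F_\hbar v:=0\quad\text{elsewhere}.
\]
\end{defn}

Let $\hat L$ be its transpose for the bilinear pairing $\int uv\,dx$. A change
of variables, together with $\chi=1$ on $K_1$, gives for $n\ge1$
\begin{equation}\label{eq:Ln}
\hat L^nu=\sum_{w\in\W_n}e^{\ii\tau_w/\hbar}\,a_w\cdot u\circ\phi_w,\qquad
a_w:=\chi\,|\phi_w'|\,e^{V_w}.
\end{equation}
The term indexed by $w$ is extended by zero outside $I_{w_0}$, and it is
smooth because of the factor $\chi$. Note that
\begin{equation}\label{eq:aw}
|a_w|=|\chi|\,|\phi_w'|^{1/2}e^{D_w}\le\norm\chi_\infty e^{n\gamma_n}|\phi_w'|^{1/2}.
\end{equation}
The operator $\hat F_\hbar$ extends to distributions by
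$(\hat F_\hbar v)(u):=v(\hat Lu)$. Since $\hat L^nu=0$ when $u$ vanishes on
$K_n$, we have
\begin{equation}\label{eq:support}
\mathrm{supp}\,\hat F_\hbar^nv\subset K_n .
\end{equation}

\subsection{Sobolev spaces}

Let $\mathcal Fu(\xi):=\int e^{-\ii x\xi}u(x)\,dx$ and
$\langle t\rangle:=(1+t^2)^{1/2}$. We equip the Sobolev space $H^s(\R)$ with
the semiclassical norm
\[
\norm u_s^2:=\frac1{2\pi}\int\langle\hbar\xi\rangle^{2s}|\mathcal Fu(\xi)|^2\,d\xi,
\]
and we also write $\norm\cdot_s$ for the operator norm on this space. The
space $H^{-s}$ is isometrically the dual of $H^s$. For an integer $m\ge0$,
\begin{equation}\label{eq:binomial}
\norm u_m^2=\sum_{k=0}^m\binom mk\norm{(\hbar\partial)^ku}_0^2 .
\end{equation}
To reach non-integer orders we use the interpolation inequality for weighted
$L^2$ spaces \cite[Ch.~5]{BL}: if $T$ is bounded on $H^k$ and on $H^{k+1}$,
then
\begin{equation}\label{eq:interpolation}
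\norm T_{k+t}\le\norm T_k^{1-t}\norm T_{k+1}^t,\qquad0\le t\le1 .
\end{equation}

\paragraph{Notations:}
From now on $0<\hbar\le1$. Constants $C,c>0$ may change from line to line.
They may depend on the data above and on the Sobolev order, but never on
$\hbar$, on the time $n$, or on the words. For a compact set $B\subset\R$ we
put $B(r):=\{x:\mathrm{dist}(x,B)\le r\}$. Finally,
\begin{equation}\label{eq:rm}
M:=N\norm\chi_\infty e^{\max D},\qquad r_m:=2M\theta^m .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Discrete spectrum of Ruelle resonances}

The first statement serves to define the resonances.

\begin{thm}\label{thm:discrete}
\textbf{``Discrete spectrum''.} Let $m\ge0$. On $H^{-m}(\R)$, the operator
$\hat F_\hbar$ is the sum of a compact operator and an operator of norm at
most $r_m$. Its spectrum in $\{|z|>r_m\}$ therefore consists of isolated
eigenvalues of finite algebraic multiplicity. Their generalized eigenspaces
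consist of distributions supported on $K$, and depend neither on $m$ nor on
$\chi$.
\end{thm}

The eigenvalues obtained as $m\to\infty$, repeated according to algebraic
multiplicity, form the set $\mathrm{Res}(\hat F_\hbar)$ of \textbf{Ruelle
resonances}. The restriction $\hbar\le1$ is harmless here, since one can take
$\hbar=1$ and rescale $\tau$.

\subsection{Asymptotic spectral gap and fractal Weyl law}

The \textbf{canonical map} $F$ is the multivalued map on $I\times\R$ whose
branches are
\[
F_{i,j}(x,\xi):=\Bigl(\phi_{i,j}(x),\ \frac\xi{\phi_{i,j}'(x)}
+\tau'\bigl(\phi_{i,j}(x)\bigr)\Bigr),\qquad x\in I_i,\quad i\rightsquigarrow j .
\]
Its trapped set $\mathcal K$ is the set of points $\zeta$ for which some
compact set meets $F^n(\zeta)$ for every $n\in\mathbb Z$. Let
$\mathcal K_\varepsilon$ be the $\varepsilon$-neighborhood of $\mathcal K$ in
$I\times\R$. The hypothesis introduced in \cite{AFW} is the following.

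\begin{assumption}\label{ass:captive}
\textbf{``Minimal captivity''.} There is $\varepsilon>0$ such that, for every
$\zeta\in\mathcal K_\varepsilon$, the set $F(\zeta)\cap\mathcal K_\varepsilon$
has at most one element.
\end{assumption}

\begin{thm}\label{thm:gap}
\textbf{``Asymptotic spectral gap''.} Suppose that Assumption
\ref{ass:captive} holds, and let $m\ge1$ be a real number with
$r_m\le e^{\gamma_+}$. For every $\rho>e^{\gamma_+}$ there are
$C_\rho,\hbar_\rho>0$ such that, for $\hbar\le\hbar_\rho$,
\begin{equation}\label{eq:gap}
\norm{\hat F_\hbar^n}_{-m}\le C_\rho\,\rho^n\quad(n\ge0),\qquad
\norm{(z-\hat F_\hbar)^{-1}}_{-m}\le C_\rho\quad(|z|\ge\rho).
\end{equation}
In particular the spectral radius of $\hat F_\hbar$ on $H^{-m}(\R)$ is at most
$e^{\gamma_+}+o(1)$ as $\hbar\to0$.
\end{thm}

\begin{thm}\label{thm:weyl}
\textbf{``Fractal Weyl upper bound''.} For every $\varepsilon>0$ there is
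$C_\varepsilon$ such that
\begin{equation}\label{eq:weyl}
\sharp\bigl\{\lambda\in\mathrm{Res}(\hat F_\hbar):|\lambda|\ge\varepsilon\bigr\}
\le C_\varepsilon\,\hbar^{-1}\,\Leb\bigl(K(\hbar)\bigr).
\end{equation}
If $A$ is symmetric or irreducible, the right hand side is
$O(\hbar^{-\dim_HK})$ as $\hbar\to0$.
\end{thm}

\begin{rem}
We compare with \cite{AFW}, using the numbering of the 2013 preprint.
\begin{itemize}
\item Theorem \ref{thm:gap} is their Theorem 3.9. The norm in which they prove
the resolvent bound (their Section 7.2) also depends on $\hbar$, and it is
equivalent to $\norm\cdot_{-m}$ uniformly in $\hbar$. Here the cut-off $\chi$
is arbitrary, and a single $m$ serves for all $\rho$.
\item Theorem \ref{thm:weyl} contains their Theorem 3.11, which assumes both
minimal captivity and symmetry of $A$, and gives $O(\hbar^{-\dim_HK-\eta})$
for every $\eta>0$.
\end{itemize}
\end{rem}

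\section{Proof of Theorem \ref{thm:discrete} about the discrete spectrum}
\label{sec:discrete}

For $\Lambda\ge1$, let $\Pi$ be the Fourier multiplier by the indicator
function of $\{|\hbar\xi|\le\Lambda\}$. It is an orthogonal projector in every
$H^s$, and it is equal to its transpose. The two lemmas of this section will
be used again for the main theorems.

\subsection{High frequencies}

\begin{lem}\label{lem:high}
For every $m\ge0$ there are $C$ and $\Lambda$, independent of $\hbar$, such that
\[
\norm{\hat F_\hbar}_{-m}=\norm{\hat L}_m\le C,\qquad
\norm{(1-\Pi)\hat F_\hbar}_{-m}=\norm{\hat L(1-\Pi)}_m\le r_m .
\]
\end{lem}

\begin{proof}
The equalities hold by duality. The intervals $I_w$, $w\in\W_1$, are disjoint
and there are at most $N^2$ of them. So (\ref{eq:aw}), a change of variables
and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:L2}
\sum_{w\in\W_1}\norm{a_w\cdot f\circ\phi_w}_0\le M\norm f_0 .
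\end{equation}
This settles the case $m=0$, for any $\Lambda$. For an integer $m\ge1$, the
product and chain rules give
\[
(\hbar\partial)^m\hat Lu=\sum_{w\in\W_1}e^{\ii\tau_w/\hbar}
\Bigl(a_w(\phi_w')^m\cdot\bigl((\hbar\partial)^mu\bigr)\circ\phi_w
+\sum_{k<m}b_{w,k}\cdot\bigl((\hbar\partial)^ku\bigr)\circ\phi_w\Bigr),
\]
where the functions $b_{w,k}$ are bounded uniformly in $\hbar$. By
(\ref{eq:L2}), (\ref{eq:binomial}) and induction on $m$, the operator $\hat L$
is uniformly bounded on $H^m$ and satisfies the Lasota--Yorke inequality
\[
\norm{\hat Lu}_m\le M\theta^m\norm u_m+C\norm u_{m-1}.
\]
Since $\norm{(1-\Pi)u}_{m-1}\le\Lambda^{-1}\norm u_m$, we get
$\norm{\hat L(1-\Pi)}_m\le2M\theta^m$ for all large $\Lambda$. For non-integer
$m$, take $\Lambda$ large enough for the two neighboring integers and apply
(\ref{eq:interpolation}).
\end{proof}

Once $m$ is chosen, $\Lambda$ and $\Pi$ will always be those of this lemma.

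\subsection{Low frequencies}

\begin{lem}\label{lem:low}
Let $m\ge0$ and let $B\subset\R$ be compact. If $(v_j)$ is an orthonormal
family in $H^{-m}$ of distributions supported on $B$, then
\[
\sum_j\norm{\Pi v_j}_{-m}^2\le C\,\hbar^{-1}\,\Leb\bigl(B(\hbar)\bigr).
\]
\end{lem}

\begin{proof}
Convolve the indicator function of $B(\hbar/2)$ with a mollifier of radius
$\hbar/4$. The result $\psi$ equals $1$ near $B$, is supported in $B(\hbar)$,
and satisfies $|(\hbar\partial)^k\psi|\le C_k$ for all $k$. Then
$\mathcal Fv_j(\xi)=v_j(\psi e^{-\ii x\xi})$. For $|\hbar\xi|\le\Lambda$,
Bessel's inequality and (\ref{eq:binomial}) give
\[
\sum_j|\mathcal Fv_j(\xi)|^2\le\norm{\psi e^{-\ii x\xi}}_m^2
\le\norm{\psi e^{-\ii x\xi}}_{\lceil m\rceil}^2\le C\,\Leb\bigl(B(\hbar)\bigr).
\]
Integrate over $|\xi|\le\Lambda/\hbar$ and use
$\langle\hbar\xi\rangle^{-2m}\le1$.
\end{proof}

\subsection{End of the proof}

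Write $\hat F_\hbar=\Pi\hat F_\hbar+(1-\Pi)\hat F_\hbar$. The second term has
norm at most $r_m$. The first is compact, because $\hat F_\hbar$ takes its
values in the distributions supported on $I$, and $\Pi$ is Hilbert--Schmidt on
that subspace by Lemma \ref{lem:low}. The analytic Fredholm theorem gives the
discreteness of the spectrum in $\{|z|>r_m\}$.

Let $E_\lambda$ be the generalized eigenspace of an eigenvalue with
$|\lambda|>r_m$. Since $E_\lambda=\hat F_\hbar^nE_\lambda$ for all $n$, its
elements are supported on $K$ by (\ref{eq:support}). On such distributions
$\hat F_\hbar$ does not depend on $\chi$, because $\chi=1$ near $K$.

Finally let $m'>m$ and $|\lambda|>r_m$. The resolvents on $H^{-m}$ and
$H^{-m'}$ agree on $H^{-m}$ wherever both exist, and hence so do the Riesz
projectors at $\lambda$. These projectors have finite rank and $H^{-m}$ is
dense in $H^{-m'}$, so they have the same range. \qed

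\section{Dynamics of the canonical map $F$}\label{sec:dynamics}

Minimal captivity is used only through the next lemma.

\begin{lem}\label{lem:separation}
Under Assumption \ref{ass:captive} there is an integer $b\ge1$ with the
following property. If $w,\sigma\in\W_n$ are distinct, and $w_k=\sigma_k$
whenever $k\le b$ or $k\ge n-b$, then
\[
|\tau_w'-\tau_\sigma'|>|\phi_\sigma'|\qquad\text{on }I_{w_0}.
\]
\end{lem}

\begin{proof}
Choose $R\ge1$ with $R(\theta^{-1}-1)\ge\max|\tau'|$, and let
$Z:=I\times[-R,R]$. Every branch of $F$ sends $\{|\xi|>R\}$ into itself. Hence
an orbit segment that ends in $Z$ lies entirely in $Z$.

Let $Z_b$ be the set of midpoints $\zeta_0$ of the orbit segments
$(\zeta_{-b},\dots,\zeta_b)$ that lie in $Z$. These sets are compact and
decreasing, and their intersection is contained in $\mathcal K$. We can
therefore fix $b$ with $Z_b\subset\mathcal K_\varepsilon$.

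By induction on $n$, the composition of the branches along a word $w$ is
\[
F_w(x,\xi)=\Bigl(\phi_w(x),\ \frac{\xi+\tau_w'(x)}{\phi_w'(x)}\Bigr).
\]
Suppose that $|\tau_w'(x)-\tau_\sigma'(x)|\le|\phi_\sigma'(x)|$ at some point
$x$. Follow the point $(x,-\tau_w'(x))$ along $w$ and along $\sigma$. The two
orbits end with $\xi=0$ and $|\xi|\le1$ respectively, so both lie in $Z$. At
the times $b\le k\le n-b$, both are therefore in
$Z_b\subset\mathcal K_\varepsilon$. They coincide up to time $b$, and
Assumption \ref{ass:captive} forces them to coincide up to time $n-b$. At time
$k$ they lie above $I_{w_k}$ and $I_{\sigma_k}$, so $w_k=\sigma_k$ for all
$k\le n-b$. Thus $w=\sigma$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:gap} for the spectral gap}\label{sec:gap}

\subsection{Almost orthogonality of the branches}

\begin{prop}\label{prop:orth}
Under Assumption \ref{ass:captive} there are a constant $C$ and numbers
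$\hbar_n>0$ such that, for all $n\ge1$, $\hbar\le\hbar_n$ and $u\in H^1$,
\[
\norm{\hat L^nu}_0\le C\,n\,e^{n\gamma_n}\norm u_1 .
\]
\end{prop}

\begin{proof}
By density we may assume that $u$ is smooth. Sort the words of $\W_n$ according
to their letters $w_k$ with $k\le b$ or $k\ge n-b$, and according to the
dyadic number $\ell$ such that $\ell/2<\ell_w\le\ell$. By
(\ref{eq:distortion}) there are at most $Cn$ classes.

Fix a class $\mathcal C$. Its words have the same first letter $i$, and all
functions below are considered on $I_i$. Lemma \ref{lem:separation} and
(\ref{eq:distortion}) give, for $w\ne\sigma$ in $\mathcal C$,
\begin{equation}\label{eq:separated}
|\phi_w'|\le\ell,\qquad|\Delta_{w\sigma}|\ge\frac\ell{2C_0},
\qquad\text{where }\Delta_{w\sigma}:=\tau_w'-\tau_\sigma' .
\end{equation}
For fixed $n$ there are finitely many words. So we can choose $\hbar_n$ such
that, for $\hbar\le\hbar_n$ and in every class,
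\begin{equation}\label{eq:hn}
\hbar|a_w'|\le\ell\,e^{n\gamma_n}|\phi_w'|^{1/2},\qquad
\hbar|\Delta_{w\sigma}'|\le\ell\,|\Delta_{w\sigma}| .
\end{equation}
Define
\[
u_w:=a_w\cdot u\circ\phi_w,\qquad
p_w:=e^{n\gamma_n}|\phi_w'|^{1/2}\,\bigl(|u|+\hbar|u'|\bigr)\circ\phi_w .
\]
We have $\hbar u_w'=\phi_w'a_w\cdot(\hbar u')\circ\phi_w+\hbar a_w'\cdot u\circ\phi_w$.
Hence (\ref{eq:aw}), (\ref{eq:separated}) and (\ref{eq:hn}) give
\[
|u_w|\le Cp_w,\qquad\hbar|u_w'|\le C\ell\,p_w .
\]
For $w\ne\sigma$ in $\mathcal C$ we integrate by parts once. There is no
boundary term, because $\chi$ vanishes at the endpoints of $I_i$. Using the
last two bounds and (\ref{eq:hn}),
\begin{equation}\label{eq:ibp}
\Bigl|\int e^{\ii(\tau_w-\tau_\sigma)/\hbar}u_w\overline{u_\sigma}\,dx\Bigr|
\le\hbar\int\Bigl|\Bigl(\frac{u_w\overline{u_\sigma}}{\Delta_{w\sigma}}\Bigr)'\Bigr|\,dx
\le C\int\frac\ell{|\Delta_{w\sigma}|}\,\bigl(p_w^2+p_\sigma^2\bigr)\,dx .
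\end{equation}
At each point $x$, the numbers $\tau_\sigma'(x)$, $\sigma\in\mathcal C$, are
$\ell/(2C_0)$-separated, and there are at most $N^n$ of them. Therefore
\[
\sum_{\sigma\in\mathcal C\setminus\{w\}}\frac\ell{|\Delta_{w\sigma}(x)|}
\le4C_0\sum_{k=1}^{N^n}\frac1k\le Cn .
\]
Summing (\ref{eq:ibp}) over all pairs and adding the diagonal terms, we obtain
\[
\Bigl\Vert\sum_{w\in\mathcal C}e^{\ii\tau_w/\hbar}u_w\Bigr\Vert_0^2
\le Cn\sum_{w\in\mathcal C}\int p_w^2\,dx .
\]
We now sum over the classes in (\ref{eq:Ln}), which costs another factor $Cn$
by the Cauchy--Schwarz inequality. Changing variables, and using that the
intervals $I_w$ are disjoint,
\[
\norm{\hat L^nu}_0^2\le Cn^2e^{2n\gamma_n}\sum_{w\in\W_n}\int_{I_w}\bigl(|u|+\hbar|u'|\bigr)^2dx
\le Cn^2e^{2n\gamma_n}\norm u_1^2 .\qedhere
\]
\end{proof}

\subsection{Using the Lasota--Yorke inequality}

Fix $e^{\gamma_+}<\rho_0<\rho_1<\rho$. In this subsection, constants may
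depend on these numbers. Write $\hat L=\hat L(1-\Pi)+\hat L\Pi$. Since
$\norm{\Pi u}_m\le\langle\Lambda\rangle^m\norm u_0$, Lemma \ref{lem:high} gives
\[
\norm{\hat Lu}_m\le r_m\norm u_m+C\norm u_0 .
\]
Since $m\ge1$ and $\rho_0>e^{\gamma_+}$, Proposition \ref{prop:orth} gives
$\norm{\hat L^ku}_0\le C\rho_0^k\norm u_m$ for $\hbar\le\hbar_k$, with $C$
independent of $k$. This also holds for $k=0$, with $\hbar_0:=1$. Iterating the
previous inequality and using $r_m\le\rho_0$, we get for
$\hbar\le\min_{k<n}\hbar_k$
\[
\norm{\hat L^nu}_m\le r_m^n\norm u_m+C\sum_{k=0}^{n-1}r_m^{n-1-k}\norm{\hat L^ku}_0
\le C_1\,n\,\rho_0^n\norm u_m ,
\]
with $C_1$ independent of $n$.

Fix $n_0$ such that $C_1n_0\rho_0^{n_0}\le\rho_1^{n_0}$, and let
$\hbar_\rho:=\min_{k<n_0}\hbar_k$. For $\hbar\le\hbar_\rho$ we have
$\norm{\hat L^{n_0}}_m\le\rho_1^{n_0}$ and $\norm{\hat L}_m\le C$. Euclidean
division by $n_0$ then gives
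\[
\norm{\hat F_\hbar^n}_{-m}=\norm{\hat L^n}_m\le C\rho_1^n\qquad\text{for all }n\ge0 .
\]
For $|z|\ge\rho$, the series $\sum_nz^{-n-1}\hat F_\hbar^n$ converges to the
resolvent and has norm at most $C/(\rho-\rho_1)$. This proves (\ref{eq:gap}).
\qed

\section{Proof of Theorem \ref{thm:weyl} about the fractal Weyl law}\label{sec:weyl}

Choose $m$ with $r_m\le\varepsilon/2$. Let $E\subset H^{-m}$ be the sum of the
generalized eigenspaces of the resonances with $|\lambda|\ge\varepsilon$. By
Theorem \ref{thm:discrete}, its elements are supported on $K$, and its
dimension $d$ is finite. This dimension is the number we have to bound.

By Schur's theorem, $E$ has an orthonormal basis $v_1,\dots,v_d$ in which
$\hat F_\hbar$ is triangular. The diagonal entries are the resonances. With
the scalar product of $H^{-m}$, Lemma \ref{lem:high} gives for each $j$
\[
\varepsilon\le\bigl|\langle\hat F_\hbar v_j,v_j\rangle\bigr|
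\le\bigl|\langle(1-\Pi)\hat F_\hbar v_j,v_j\rangle\bigr|
+\bigl|\langle\hat F_\hbar v_j,\Pi v_j\rangle\bigr|
\le\frac\varepsilon2+C\norm{\Pi v_j}_{-m}.
\]
Thus $\norm{\Pi v_j}_{-m}\ge c\,\varepsilon$, and Lemma \ref{lem:low} with $B=K$
yields
\[
d\,c^2\varepsilon^2\le\sum_{j=1}^d\norm{\Pi v_j}_{-m}^2
\le C\,\hbar^{-1}\,\Leb\bigl(K(\hbar)\bigr).
\]
This is (\ref{eq:weyl}). The last assertion of the theorem follows from Lemma
\ref{lem:volume} below. \qed

\appendix

\section{Measure of a neighborhood of the trapped set}\label{app:volume}

The next lemma is classical, and it is taken as known in \cite{AFW}. We include
a proof, by Falconer's method \cite{Falconer89}, to cover every symmetric
matrix $A$. It uses the following fact \cite[Prop.~9.7]{Falconer03}. Suppose
that $q$ contractions of a compact interval into itself have disjoint images,
and that each satisfies $|S(x)-S(y)|\ge\kappa|x-y|$ with $0<\kappa<1$. Then
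their attractor has Hausdorff dimension at least $\log q/\log(1/\kappa)$.

\begin{lem}\label{lem:volume}
If $A$ is symmetric or irreducible, then $\Leb(K(r))\le C\,r^{1-\dim_HK}$ for
$0<r<1$.
\end{lem}

\begin{proof}
Let $\tilde w$ denote the word $w$ with its first letter removed; words of
length $0$ have $\ell_w=1$. Let $\mathcal Z$ be the finite set of words with
$\ell_w\le r<\ell_{\tilde w}$. Adding a letter at the beginning of a word
decreases $\ell_w$ by a factor at least $\theta^{-1}$. So the intervals $I_w$,
$w\in\mathcal Z$, are disjoint and cover $K$. They have length at most $Cr$,
and $|\phi_w'|\ge\theta_0r/C_0$ by (\ref{eq:distortion}). It suffices to show
that $\sharp\mathcal Z\le Cr^{-\dim_HK}$.

Fix a letter $i$, and suppose that $q\ge1$ words of $\mathcal Z$ end with $i$.
For each such $w$, the hypothesis on $A$ provides a word from $i$ to $w_0$,
and hence such a word $\sigma$ of length less than $N$. The $q$ contractions
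$\phi_w\circ\phi_\sigma:I_i\to I_w\subset I_i$ have disjoint images, and their
derivatives have modulus at least $\kappa:=\theta_0^Nr/C_0$. Their attractor
is contained in $K$, so $q\le\kappa^{-\dim_HK}$. Summing over $i$ finishes the
proof.
\end{proof}

\end{document}
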